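\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hcentering,hscale=0.72,vscale=0.76]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newlist{enumthm}{enumerate}{1}
\setlist[enumthm]{label=\textup{(\roman*)}}

\newcommand{\defemph}[1]{\textbf{#1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\BrCliff}{BrCliff}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Res}{Res}
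\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Corestriction beyond finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F22, Secondary 16K50, 16W22}
\keywords{Equivariant Brauer group, Brauer-Clifford group, corestriction,
Azumaya algebras, Chern numbers, Deligne pairing}

\begin{abstract}
Ladisch showed that on equivariant Brauer groups, restriction to a subgroup
$H\leq G$ of finite index followed by corestriction is the
$\lvert G:H\rvert$-th power map. We replace the finite set $G/H$ by a flat
projective $G$-scheme of any dimension, and the index by any equivariant
Chern number. The base ring is arbitrary, and the fibres may be singular.
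Our corestriction is defined on cohomological Brauer groups. It preserves
classes of Azumaya algebras for all finite groups, and also for projective
quotients $G/H$ of affine algebraic groups. If such a quotient is smooth,
its Euler characteristic can take the place of the index.
\end{abstract}
\maketitle

\section{Introduction}

When a group $G$ acts on a commutative ring $R$, the Azumaya $R$-algebras
with a compatible action of $G$ give rise to the equivariant Brauer group of
Fr\"ohlich and Wall~\cite{FW}. It includes Turull's Brauer-Clifford
group~\cite{Tur}, and we denote it by $\BrCliff(G,R)$. For a subgroup $H$ of
finite index, Ladisch~\cite{Lad} used tensor induction to construct a
homomorphism $\Cores\colon\BrCliff(H,R)\to\BrCliff(G,R)$, and proved
\begin{equation}\label{e:ladisch}
  \Cores(\Res[A])=[A]^{\lvert G:H\rvert}.
\end{equation}
His construction takes one tensor factor for each coset, so it needs $G/H$
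to be finite. We show here that the formula survives when finiteness is
weakened to projectivity.

The group $\BrCliff(H,R)$ is the $G$-equivariant Brauer group $\Br(G,W)$ of
the scheme $W=G/H\times\Spec R$. Now let $W$ be any flat projective
$G$-scheme over $R$ with fibres of dimension at most $d$. Let $c$ be an
integral polynomial of degree $d$ in the Chern classes of equivariant vector
bundles on $W$, and let $\int_W c$ be its degree on the fibres. Writing
$\Br'$ for cohomological Brauer groups, we construct a homomorphism
$\Cores_c\colon\Br'(G,W)\to\Br'(G,\Spec R)$ which commutes with base change.
Our main result, Theorem~\ref{t:main}, says that
\begin{equation}\label{e:main}
  \Cores_c(\Res\beta)=\beta^{\int_W c}.
\end{equation}
It holds for every flat projective morphism of quasi-compact algebraic
stacks. For $W=G/H\times\Spec R$ and $c=1$ we get back Ladisch's map
and~\eqref{e:ladisch}.

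If $G$ is finite, then $\Cores_c$ takes its values in $\BrCliff(G,R)$, for
all $R$ and $W$. We also stay within classes of Azumaya algebras when $G$ is
an affine group scheme of finite type over a field and $H$ is a closed
subgroup with $G/H$ projective. If $G/H$ is smooth, the top Chern class of
its tangent bundle gives a map $\BrCliff(H,R)\to\BrCliff(G,R)$ with
\[
  \Cores(\Res[A])=[A]^{\chi(G/H)},
\]
where $\chi$ is the $\ell$-adic Euler characteristic.
Proposition~\ref{p:azumaya} lists further cases. For an infinite abstract
group and arbitrary $R$ and $W$, we prove~\eqref{e:main}, but we do not know
whether the corestriction of every Azumaya class is an Azumaya class.

Much is known in relative dimension zero. The norm functor of
Ferrand~\cite{Fer} has been extended to schemes by Gille, Neher and
Ruether~\cite{GNR}, who prove the analogue of~\eqref{e:ladisch} for finite
\'etale covers. The cohomological norm of a finite locally free morphism is
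classical~\cite{CTS}. Transfers and norms for finite group schemes are
studied by Karagiannis and Symonds~\cite{KS}.

In positive dimension, over a field and without a group, one can evaluate
Brauer classes on zero-cycles~\cite{ABBB,CTS}. In the presence of a group,
invariant cycles of the required degree need not exist
(Remark~\ref{r:nocycle}). The Becker-Gottlieb transfer of Carlsson and
Joshua~\cite{CJ} has been applied to equivariant Brauer groups by Iyer and
Joshua~\cite{IJ}. That work allows non-proper fibres, but concerns smooth
schemes over a field and torsion prime to the characteristic. The duality
theorem of Annala, Hoyois and Iwasa~\cite{AHI} provides cohomological
transfers over an arbitrary base scheme, for morphisms which are smooth and
projective. We need no smoothness of the base or of the fibres and no
condition on the torsion, and in the cases above we obtain Azumaya algebras.

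Our model is the intersection bundle of Deligne~\cite{Del} and
Elkik~\cite{Elk}, see also~\cite{MG}, which gives such a map on Picard
groups. The Brauer group is not a sheaf, and a Brauer class on $W$ need not
vanish on the geometric fibres, so we argue globally. We take the norm of
the class along the universal complete intersection, which is finite over a
large open subset of a projective bundle. A purity statement over arbitrary
bases shows that this norm comes from the base. We then study when the
result is an Azumaya class, and deduce the main theorem and its corollaries
in the last section.

\section{Review of equivariant Brauer groups}

All stacks are algebraic in the sense of~\cite{Stacks} and quasi-compact.
Cohomology is taken on the big \'etale site, and Brauer groups are written
multiplicatively. The torsion subgroup of $H^2(X,\Gm)$ is denoted by
$\Br'(X)$. It contains the group $\Br(X)$ of classes of Azumaya algebras.
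A class $\beta$ lies in $\Br(X)$ if and only if there is a $\beta$-twisted
vector bundle $M$ of everywhere positive rank, and then $\beta$ is the class
of $\End M$; see~\cite{Lie}. An exponent may be a locally constant function
$X\to\ZZ$, in which case the power is taken separately on each of the
finitely many open and closed substacks where the function has a given value.

Let $G$ be an abstract group, or an affine group scheme of finite type over
a field. For a $G$-scheme $W$ put $\Br(G,W)=\Br([W/G])$, and similarly for
$\Br'$. Vector bundles and Azumaya algebras on $[\Spec R/G]$ are finitely
generated projective modules and Azumaya algebras over $R$ with compatible
$G$-action. Therefore
\[
  \BrCliff(G,R)=\Br([\Spec R/G]).
\]
For group schemes we take this as the definition.

We call a morphism $f\colon Y\to X$ \defemph{projective} if it is
representable by schemes, proper and of finite presentation, and $Y$ carries
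a relatively ample line bundle $\OO_Y(1)$. Thus a projective $G$-scheme has
a $G$-linearized relatively ample line bundle. (For finite $G$, any
relatively ample bundle yields one, the tensor product of its translates.)
\defemph{Restriction} is the map $\Res=f^*$.

Suppose that $f$ is flat and projective, and let $M$ be a vector bundle on
$Y$. For large $m$, the sheaf $f_*M(m)$ is a vector bundle which commutes
with base change and generates $M(m)$. This can be checked on a smooth
affine cover of $X$, so it remains true when $M$ is twisted by a class
from~$X$. In particular we have the following well-known fact.

\begin{lemma}\label{l:descent}
Let $q\colon X'\to X$ be flat, projective and surjective, and let
$\beta\in\Br'(X)$. If $q^*\beta\in\Br(X')$, then $\beta\in\Br(X)$.
\end{lemma}
\begin{proof}
If $M$ is a $q^*\beta$-twisted vector bundle of positive rank, then
$q_*M(m)$ is a $\beta$-twisted vector bundle of positive rank for large $m$.
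\end{proof}

We use two theorems of Gabber~\cite[Chapter~II, Theorems 1 and~2]{Gab}.

\begin{thm}[Gabber]\label{t:gabber}
Let $S$ be a scheme.
\begin{enumthm}
\item If $S$ is affine, then $\Br(S)=\Br'(S)$.
\item If $P\to S$ is a projective bundle, then $\Br'(S)\to\Br'(P)$ is onto.
\end{enumthm}
\end{thm}

\section{On large open subsets}

For a vector bundle $V$ on $X$, let $\Aff(V)$ be its total space and
$\PP(V)$ its bundle of lines. An open substack of either is called
\defemph{large} if it is quasi-compact over $X$ and its complement has
codimension at least $4$ in every fibre. The complement may be empty. The
intersection of two large open substacks is large.

We begin with a parafactoriality statement of Ramanujam-Samuel type; compare
\cite[\S\S21.13--21.14]{EGA} and~\cite{GL}. We include a proof, by the
method of~\cite[XI]{SGA2}, because our base need not be normal or reduced.

\begin{lemma}\label{l:local}
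Let $(A,\mathfrak m)\to(B,\mathfrak n)$ be a flat local homomorphism of
noetherian local rings, with $B/\mathfrak mB$ regular of dimension at
least~$3$. Then $\depth B\geq3$, and the punctured spectrum $S$ of $B$ has
trivial Picard group.
\end{lemma}
\begin{proof}
For a finitely generated $A$-module $I\neq0$ we have
$\depth(I\otimes_AB)=\depth I+\depth B/\mathfrak mB\geq3$
\cite[6.3.1]{EGA}. So $\depth B\geq3$ and
\begin{equation}\label{e:h1}
  H^1(S,I\otimes_AB)=H^2_{\mathfrak n}(I\otimes_AB)=0.
\end{equation}
A line bundle $L$ on $S$ is trivial if and only if $H^0(S,L)$ is free of
rank one over $B$. By faithful flatness we may therefore assume that $B$ is
complete.

We use induction on $\dim A$. If $I\subseteq A$ is an ideal of square zero,
then reduction modulo $I$ is injective on $\Pic(S)$, by~\eqref{e:h1}. Thus
we may assume that $A$ is reduced. If $\dim A=0$, then $B$ is regular, hence
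factorial, and we are done. Otherwise choose a nonzerodivisor
$t\in\mathfrak m$, and let $L\in\Pic(S)$. By induction $L/tL$ is trivial, so
$H^1(S,L/tL)=0$ by~\eqref{e:h1}. Hence $t$ acts surjectively on $H^1(S,L)$.
For every $\mathfrak q\in S$ we have
\begin{equation}\label{e:depth}
  \depth B_{\mathfrak q}+\dim B/\mathfrak q\geq\depth B\geq3.
\end{equation}
By Grothendieck's finiteness theorem~\cite[VIII, 2.3]{SGA2}, this inequality
implies that $H^1(S,L)$ is finitely generated. So $H^1(S,L)=0$ by Nakayama's
lemma, and a generator of $L/tL$ lifts to a section of $L$.

Suppose that the zero locus of this section is not empty, and let
$\mathfrak q$ be one of its generic points. Then $\dim B_{\mathfrak q}\leq1$.
Since the zero locus misses $V(t)\cap S$, we also have
$\dim B/\mathfrak q\leq1$. This contradicts~\eqref{e:depth}, so $L$ is
trivial.
\end{proof}

\begin{lemma}\label{l:codim3}
Let $U\subseteq U'\subseteq\PP(V)$ be open substacks, quasi-compact over
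$X$, such that $U'\setminus U$ has codimension at least $3$ in every fibre.
Then $H^i(U',\Gm)\to H^i(U,\Gm)$ is bijective for $i\leq1$ and injective for
$i=2$.
\end{lemma}
\begin{proof}
First let $X$ be a noetherian affine scheme, and let $j\colon U\to U'$ be
the inclusion. On a scheme \'etale over $U'$, the local rings at points not
over $U$ are parafactorial by Lemma~\ref{l:local}. So functions and line
bundles extend uniquely across these points~\cite[21.13.10]{EGA}. Thus
$j_*\Gm=\Gm$ and $R^1j_*\Gm$ vanishes on the small \'etale site, and the
Leray spectral sequence gives the claim.

The case of any affine scheme follows by noetherian approximation, since the
condition on the fibres is constructible and \'etale cohomology commutes
with the relevant limits. For a stack $X$, let $p$ and $p'$ be the
projections of $U$ and $U'$ to $X$. By the affine case, the cone of
$Rp'_*\Gm\to Rp_*\Gm$ has cohomology sheaves only in degrees $\geq2$. Its
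hypercohomology then vanishes in degrees $\leq1$, which is the assertion.
\end{proof}

In the next proof, the use of the blow-up of a point is borrowed from
Gabber's proof of Theorem~\ref{t:gabber}(ii).

\begin{prop}\label{p:purity}
Let $V$ be a vector bundle on a stack $X$.
\begin{enumthm}
\item If $U\subseteq\Aff(V)$ is large, then $\Br'(X)\to\Br'(U)$ is
      injective.
\item If $\rk V\geq4$ and $U\subseteq\PP(V)$ is large, then
      $\Br'(X)\to\Br'(U)$ is bijective.
\end{enumthm}
\end{prop}
\begin{proof}
The map $\Br'(X)\to\Br'(\Aff(V))$ is split by the zero section. As $\Aff(V)$
is open in $\PP(V\oplus\OO)$, part (i) follows from Lemma~\ref{l:codim3}.

For (ii), let $\beta\in\Br'(U)$. We claim that $\beta$ is trivial \'etale
locally on every affine scheme over $X$. By approximation it suffices to
show $\beta=1$ when $X$ is the spectrum of a strictly henselian noetherian
local ring. Then $\PP(V)=\PP^n_X$ with $n\geq3$, and $U$ has a section
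$x_0$. Let $D=\PP^n_X\setminus U$, and let
$\pi\colon\PP^n_X\setminus x_0\to\PP^{n-1}_X$ be the projection from $x_0$.
Since $D$ is proper over $X$, the set $Q=\PP^{n-1}_X\setminus\pi(D)$ is open.

The blow-up of $\PP^n_X$ along $x_0$ is a $\PP^1$-bundle over $\PP^{n-1}_X$.
Its restriction $\widetilde Q$ over $Q$ maps into $U$. By
Theorem~\ref{t:gabber}(ii), the pullback of $\beta$ to $\widetilde Q$ comes
from $Q$. The exceptional divisor is a section of $\widetilde Q\to Q$ on
which this pullback is trivial, because $x_0^*\beta\in\Br'(X)=1$. So $\beta$
is trivial on $\widetilde Q$, and hence on $\pi^{-1}(Q)\subseteq U$. The
complement of $\pi^{-1}(Q)$ in $\PP^n_X$ is $x_0\cup\pi^{-1}(\pi(D))$, whose
fibres have dimension at most $n-3$. Lemma~\ref{l:codim3} now gives
$\beta=1$, as claimed.

We return to a general $X$, and consider the Leray spectral sequence of
$p\colon U\to X$. By Lemma~\ref{l:codim3} we have $p_*\Gm=\Gm$ and
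$R^1p_*\Gm=\ZZ$, generated by $\OO(1)$. As $\OO(1)$ exists on $U$, the
differential $H^0(X,\ZZ)\to H^2(X,\Gm)$ vanishes. So $p^*$ is injective on
$H^2(X,\Gm)$. By the claim, $\beta$ has trivial image in
$H^0(X,R^2p_*\Gm)$, and thus determines a torsion element of $H^1(X,\ZZ)$.
This group is torsion-free, because $H^0(X,\ZZ)\to H^0(X,\ZZ/m)$ is onto for
all $m$. Therefore $\beta=p^*\gamma$ for some $\gamma$, and $\gamma$ is
torsion since $p^*$ is injective.
\end{proof}

\section{Norms along complete intersections}

From now on, $f\colon Y\to X$ is flat and projective. A \defemph{$d$-sheaf}
is a finitely presented quasi-coherent sheaf $F$ on $Y$ which is flat over
$X$ and whose support has fibres of dimension at most $d$. The main example
is $\OO_Y$; other sheaves are needed in Section~\ref{s:azumaya}. For a tuple
$L=(L_1,\dots,L_d)$ of line bundles on $Y$, the intersection number
\[
  (L\cdot F)=\sum_{I\subseteq\{1,\dots,d\}}(-1)^{\lvert I\rvert}\,
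  \chi\Bigl(Y_x,\,F_x\otimes\bigotimes_{i\in I}L_i^{-1}\Bigr)
\]
is a locally constant function of the point $x$ of $X$. Here $\chi$ is the
coherent Euler characteristic. This number is the degree of
$c_1(L_1)\cdots c_1(L_d)$ on the $d$-dimensional cycle of $F_x$
\cite[\S18.3]{Ful}, and so it is additive in each $L_i$.

A tuple $s=(s_1,\dots,s_d)$ of sections of the $L_i$ is called
\defemph{finite on $F$} if the closed substack defined by $s$ and the zeroth
Fitting ideal of $F$ is finite over $X$. Assume this, and let $Z\subseteq Y$
be any closed substack containing that one, with $g\colon Z\to X$ finite. We
define a homomorphism $g_*\Gm\to\Gm$, although $g$ need not be flat. We use
the determinant of Knudsen and Mumford~\cite[Theorem~2]{KM}. It attaches a
unit to each automorphism of a perfect complex in the derived category. It
commutes with base change, and it is multiplicative, both under composition
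and for automorphisms of short exact sequences of complexes.

Let $T$ be an affine scheme over $X$ and $u\in\OO(Z_T)^*$. After localizing
on $T$, there is an affine open $\Spec B\subseteq Y_T$ containing $Z_T$ on
which the $L_i$ are trivial and $u$ lifts to a unit $\tilde u\in B$. Let $K$
be the Koszul complex of $s$ on the $B$-module $F(\Spec B)$. The Koszul
complex of $s$ on the sheaf $F_T$ is exact outside $Z_T$, so $K$ computes its
hypercohomology over $Y_T$. Hence $K$ is perfect over $\OO(T)$ and commutes
with base change~\cite[Tag~0A1H]{Stacks}, and its Euler characteristic is
$(L\cdot F)$. We send $u$ to
\[
  \det(\tilde u\mid K)\in\OO(T)^*.
\]
Two lifts of $u$ act homotopically on $K$, since the $s_i$ act
null-homotopically and the Fitting ideal acts as zero. Shrinking $\Spec B$
around $Z_T$ changes $K$ by a quasi-isomorphism. So we get a well-defined
homomorphism of sheaves. As $g$ is finite, $R^ig_*\Gm$ vanishes for $i>0$,
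and we may form the composite
\[
  H^2(Y,\Gm)\to H^2(Z,\Gm)=H^2(X,g_*\Gm)\to H^2(X,\Gm).
\]
It does not change when $Z$ is enlarged. We write
$N_{s,F}\colon\Br'(Y)\to\Br'(X)$ for the induced map, or just $N_s$.

\begin{lemma}\label{l:norm}
Assume that all tuples occurring as subscripts below are finite on the
sheaves in question. In \textup{(iv)--(vi)}, let $t=(s_1,\dots,s_{d-1})$.
\begin{enumthm}
\item The map $N_{s,F}$ commutes with base change. It is unchanged on
      permuting the $s_i$ or tensoring $F$ with a line bundle. If $F$ is a
      sheaf on a closed substack $Y'\subseteq Y$ which is flat and projective
      over $X$, then $N_{s,F}$ can be computed after restricting to $Y'$.
\item $N_{s,F}(f^*\beta)=\beta^{(L\cdot F)}$ for $\beta\in\Br'(X)$.
\item $N_{s,F}=N_{s,F'}N_{s,F''}$ for an exact sequence
      $0\to F'\to F\to F''\to0$ of $d$-sheaves.
\item $N_{(t,ab)}=N_{(t,a)}N_{(t,b)}$ for sections $a$, $b$ of two line
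      bundles.
\item If the common zeros of $t$ on $\Supp F$ are already finite over $X$,
      then $N_{(t,a)}$ is trivial.
\item If $a$ is a nonzerodivisor on every fibre $F_x$, then $F/aF$ is a
      $(d-1)$-sheaf and $N_{(t,a),F}=N_{t,F/aF}$.
\end{enumthm}
\end{lemma}
\begin{proof}
In each case we choose one $Z$ which serves for all the norms involved, and
compare the maps $g_*\Gm\to\Gm$. Part (i) is clear from the construction,
since $\Spec B$ can be chosen to trivialize a further line bundle. A unit
$u$ of $\OO(T)$ has determinant $u^{(L\cdot F)}$ on $K$, which gives (ii).
The sequence in (iii) stays exact under base change, and gives an exact
sequence of Koszul complexes on which $\tilde u$ acts.

Let $C$ be the Koszul complex of $t$ on $F(\Spec B)$. That of $(t,a)$ is
then $\Cone(a\colon C\to C)$. The cone of the endomorphism
$\left(\begin{smallmatrix}a&-1\\0&b\end{smallmatrix}\right)$ of $C\oplus C$
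is an extension of $\Cone(b)$ by $\Cone(a)$. By row and column operations it
is isomorphic to $\Cone(ab)\oplus\Cone(1)$. All these maps are $B$-linear,
so they commute with $\tilde u$, and (iv) follows. In (v), we take $Z$ to
contain the zeros of $t$ on $\Supp F$. Then $C$ is perfect, and $\Cone(a)$
is an extension of $C[1]$ by $C$, so the determinants cancel. In (vi), the
map $a\colon F\otimes L_d^{-1}\to F$ is injective after every base change
and has flat cokernel~\cite[11.3.7]{EGA}. The fibres of the cokernel have
dimension at most $d-1$, and $\Cone(a)$ is $B$-linearly quasi-isomorphic to
$C/aC$.
\end{proof}

\section{Corestriction of Brauer classes}

A finite tuple of sections need not exist over $X$. We therefore use all
tuples at once.

\begin{defi}
A \defemph{mobile system} for a line bundle $M$ on $Y$ is a vector bundle
$V$ on $X$ with a map $f^*V\to M$ having the following property: for every
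geometric point $x$ of $X$ and every integral closed subscheme
$C\subseteq Y_x$ of positive dimension, the map $V_x\to H^0(C,M)$ has rank
at least~$4$. We call $M$ \defemph{mobile} if it has such a system.
\end{defi}

Mobile line bundles are stable under tensor products, base change and
restriction to closed substacks.

\begin{lemma}\label{l:mobile}
\leavevmode
\begin{enumthm}
\item Every line bundle on $Y$ has the form $M_1\otimes M_2^{-1}$ with
      $M_1$ and $M_2$ mobile.
\item Let $F$ be a $d$-sheaf and let $V_i$ be a mobile system for $L_i$.
      The locus in $\Aff(V_1\oplus\dots\oplus V_d)$ over which the
      tautological tuple of sections is finite on $F$ is a large open
      substack.
\end{enumthm}
\end{lemma}
\begin{proof}
Given $M$, choose $m$ so large that $\OO_Y(m)$ is very ample on the fibres,
$M(m)$ is generated by sections on the fibres, and both direct images are
vector bundles commuting with base change. On a subscheme $C$ as above, two
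suitable sections $y$, $z$ of $\OO_{Y_x}(m)$ have nonconstant ratio. Then
$y^3$, $y^2z$, $yz^2$, $z^3$ are linearly independent on $C$. They remain so
after multiplication by a section of $M(m)$ which is nonzero on $C$. Thus
$f_*M(m)\otimes(f_*\OO_Y(m))^{\otimes3}$ is a mobile system for $M(4m)$. In
the same way $\OO_Y(4m)$ is mobile, which proves (i).

The locus in (ii) is open and quasi-compact over $X$, since fibre dimension
is upper semicontinuous and constructible for proper morphisms of finite
presentation. Fix a geometric point $x$. Let
$\Sigma_j\subseteq V_{1,x}\times\dots\times V_{j,x}$ be the closed set of
tuples whose common zeros on $\Supp F_x$ have dimension greater than $d-j$.
Then $\Sigma_0$ is empty. Let $1\leq j\leq d$ and
$(s_1,\dots,s_{j-1})\notin\Sigma_{j-1}$. If $(s_1,\dots,s_j)\in\Sigma_j$,
then $s_j$ vanishes on one of the finitely many components of dimension
$d-j+1\geq1$ of the previous zero locus. This confines $s_j$ to finitely
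many subspaces of codimension at least $4$. By induction, each $\Sigma_j$
has codimension at least~$4$.
\end{proof}

\begin{prop}\label{p:mobile}
Let $F$ be a $d$-sheaf and let $L_1,\dots,L_d$ be mobile. There is a unique
homomorphism $\kappa_L\colon\Br'(Y)\to\Br'(X)$ such that
\begin{equation}\label{e:univ}
  h^*\kappa_L(\alpha)=N_s(\alpha_{X'})
\end{equation}
for every $h\colon X'\to X$ and every tuple $s$ of sections of the $L_i$
over $Y\times_XX'$ which is finite on $F$. The map $\kappa_L$ is
multiplicative in each $L_i$.
\end{prop}
\begin{proof}
Choose mobile systems $V_i$, and put
$V=V_1\oplus\dots\oplus V_d\oplus\OO^4$. On $Y\times_X\PP(V)$ there is a
tautological tuple $\bar\sigma$ of sections of the bundles
$L_i\otimes\OO_{\PP(V)}(1)$. Let $\bar U\subseteq\PP(V)$ be the locus over
which it is finite on $F$. Let $U$ be the preimage of $\bar U$ in the
complement of the zero section of $\Aff(V)$. Both are large by
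Lemma~\ref{l:mobile}(ii). By Proposition~\ref{p:purity}(ii), there is a
unique class $\kappa_L(\alpha)\in\Br'(X)$ whose pullback to $\bar U$ is
$N_{\bar\sigma}(\alpha_{\bar U})$. This defines a homomorphism.

Over $U$, the tuple $\bar\sigma$ becomes the tautological tuple $\sigma$ of
sections of the $L_i$. Hence $\kappa_L(\alpha)_U=N_\sigma(\alpha_U)$. By
Proposition~\ref{p:purity}(i), this equation determines $\kappa_L(\alpha)$.
This proves uniqueness. It also shows that the construction commutes with
base change, so it suffices to prove~\eqref{e:univ} for $X'=X$.

Given $s$, enlarge $V_i$ to $V_i'=V_i\oplus\OO$, where the new summand maps
to $L_i$ by $s_i$. We obtain $U'$, $\sigma'$ and $\kappa'_L$. The inclusion
$V\to V'$ maps $U$ into $U'$ and pulls $\sigma'$ back to $\sigma$, so
$\kappa'_L=\kappa_L$. Consider the section of $V'$ with component $(0,1)$ in
each $V_i'$ and component $(1,0,0,0)$ in $\OO^4$. It lies in $U'$ and pulls
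$\sigma'$ back to $s$. Therefore $\kappa'_L(\alpha)=N_s(\alpha)$.

By symmetry, we need only prove multiplicativity in $L_d$. Let $M$ be a
further line bundle, with mobile system $V_0$, and let $(t,a,b)$ be the
tautological sections over $\Aff(V_1\oplus\dots\oplus V_d\oplus V_0)$. Both
$(t,a)$ and $(t,b)$ are finite on $F$ over a large open substack, and then
so is $(t,ab)$. There the desired identity holds by~\eqref{e:univ} and
Lemma~\ref{l:norm}(iv). By Proposition~\ref{p:purity}(i), it holds on $X$.
\end{proof}

The mobile bundles form a subsemigroup which generates $\Pic(Y)$. So the
following definition makes sense.

\begin{defi}
For a $d$-sheaf $F$, the \defemph{corestriction maps}
\[
  \Cores_{L,F}\colon\Br'(Y)\to\Br'(X)\qquad(L\in\Pic(Y)^d)
\]
are the unique homomorphisms which are multiplicative in each $L_i$ and
agree with $\kappa_L$ when all $L_i$ are mobile.
\end{defi}

For $d=0$ and $F=\OO_Y$, this is the usual norm of a finite locally free
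morphism.

\begin{prop}\label{p:rules}
\leavevmode
\begin{enumthm}
\item The assertions of Lemma~\ref{l:norm}\textup{(i)} hold for
      $\Cores_{L,F}$, with the $L_i$ in place of the $s_i$.
\item $\Cores_{L,F}$ is multiplicative in exact sequences of $d$-sheaves,
      and is trivial if $F$ is a $(d-1)$-sheaf.
\item If $a\in H^0(Y,L_d)$ is a nonzerodivisor on every $F_x$, then
      \[ \Cores_{L,F}=\Cores_{(L_1,\dots,L_{d-1}),\,F/aF}. \]
\item $\Cores_{L,F}$ does not change when some $L_i$ is tensored with a
      line bundle from $X$.
\end{enumthm}
\end{prop}
\begin{proof}
In (i) and (ii) we may assume that the $L_i$ are mobile. By
Proposition~\ref{p:purity}(i), we may then pull back to a large open
substack over which the tautological tuple is finite on $F$. If $F$ is a
$(d-1)$-sheaf, Lemma~\ref{l:mobile}(ii) lets us require this already of the
first $d-1$ sections. Now apply~\eqref{e:univ} and parts (i), (iii) and (v)
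of Lemma~\ref{l:norm}.

In (iii) we may assume that $L_1,\dots,L_{d-1}$ are mobile. Choose a mobile
$M$ such that $L_d\otimes M$ is mobile. Let $t$ and $b$ be the tautological
sections of $L_1,\dots,L_{d-1}$ and of $M$. Over a large open substack,
$(t,b)$ is finite on $F$ and $t$ is finite on $F/aF$. Then $(t,a)$ and
$(t,ab)$ are finite on $F$, and $\Cores_{L,F}$ pulls back to
\[
  N_{(t,ab),F}\,N_{(t,b),F}^{-1}=N_{(t,a),F}=N_{t,F/aF}.
\]
This is also the pullback of the right-hand side of (iii).

For (iv), let $M$ be a line bundle on $X$ and $P=\PP(M\oplus\OO^3)$. There
are two sections of $P\to X$ which pull $\OO_P(-1)$ back to $M$ and to
$\OO$, respectively. Form the corestriction of $\alpha_P$ over $P$, with
$L_i\otimes\OO_P(-1)$ in place of $L_i$. By
Proposition~\ref{p:purity}(ii) it comes from $X$, so its pullbacks along the
two sections agree. By (i), these are the two classes to be compared.
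\end{proof}

\section{Corestriction of Azumaya algebras}\label{s:azumaya}

We recall Ferrand's norm functor~\cite{Fer}. For a finite locally free ring
extension $R\to S$ of rank $n$, it sends an $S$-module $M$ to the $R$-module
$\mathcal N(M)=\Gamma^n_R(M)\otimes_{\Gamma^n_R(S)}R$. It commutes with base
change, preserves finite generation, and satisfies $\mathcal N(S)=R$. It
sends multiplication by $u\in S$ to multiplication by the norm of $u$. For
$S=R^n$, it is the tensor product of the $n$ components of $M$.

The proof of (iv) below adapts the familiar principle that, for a connected
solvable group, cycles are equivalent to invariant cycles;
see~\cite{FMSS}.

\begin{prop}\label{p:azumaya}
We have $\Cores_{L,F}(\Br(Y))\subseteq\Br(X)$ in each of the following
cases.
\begin{enumthm}
\item $X=[\Spec R/G]$ with $G$ a finite group.
\item $f$ is finite \'etale, $d=0$ and $F=\OO_Y$.
\item $X=[\Spec R/G]$ with $G$ any abstract group and $R$ regular
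      noetherian of dimension at most $2$, the fibres of $f$ are
      Cohen-Macaulay of pure dimension $d$, and $F=\OO_Y$.
\item $G$ is an affine group scheme of finite type over a field $k$, and $W$
      is a projective $G$-scheme over $k$. The morphism $f$ is the base
      change of $[W/G]\to BG$ along some $X\to BG$, and $L$ and $F$ are
      pulled back from line bundles and a $d$-sheaf on $[W/G]$.
\end{enumthm}
In case \textup{(ii)}, if $f$ is $[\Spec R/H]\to[\Spec R/G]$ for abstract
groups $H\leq G$ of finite index, then $\Cores_{L,F}$ restricts to Ladisch's
corestriction.
\end{prop}
\begin{proof}
Let $\alpha\in\Br(Y)$ and $\beta=\Cores_{L,F}(\alpha)$. In case (i), apply
Theorem~\ref{t:gabber}(i) and Lemma~\ref{l:descent} to $\Spec R\to X$.

For (ii) and (iii), consider first any finite locally free $g\colon Z\to T$,
a class $\gamma\in\Br(Z)$ and a $\gamma$-twisted vector bundle $M$ of
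positive rank. \'Etale locally on $T$, we can trivialize the gerbe of
$\gamma$ and apply $\mathcal N$ to $M$. An automorphism $u\in g_*\Gm$ of the
trivialization acts on the result through the norm of $u$. So the local
sheaves define a sheaf $\mathcal N(M)$ of finite type on $T$, twisted by the
norm of $\gamma$. Its support is all of $T$, because locally $\OO_Z$ is a
retract of $M$, and thus $\OO_T$ is a retract of $\mathcal N(M)$.

In case (ii), take $g=f$. \'Etale locally, $\mathcal N(M)$ is the tensor
product of the restrictions of $M$ to the sheets of $f$. It is therefore a
vector bundle, and $\End\mathcal N(M)$ is the tensor product of the
restrictions of $\End M$ to the sheets. For $[\Spec R/H]\to[\Spec R/G]$, the
sheets over $\Spec R$ are indexed by the cosets of $H$ and permuted by $G$,
so this is the tensor induced algebra of~\cite{Lad}.

In case (iii), we may assume that the $L_i$ are mobile. We use the notation
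of the proof of Proposition~\ref{p:mobile}. Over $\bar U$, the tuple
$\bar\sigma$ is a system of parameters, and hence a regular sequence, in the
local ring of the fibre at each of its zeros. So its zero locus is finite
locally free over $\bar U$, and $N_{\bar\sigma}$ is the usual norm. We
obtain a $\beta$-twisted coherent sheaf $E$ on $\bar U$ with full support.
Now $\PP(V)$ is regular and the complement of $\bar U$ has codimension at
least $2$. Thus the direct image $E'$ of $E^{\vee\vee}$ on $\PP(V)$ is
coherent, with full support. For large $m$, the same holds for the direct
image of $E'(m)$ on $X$. The double dual of this sheaf is a $\beta$-twisted
vector bundle of positive rank, since finitely generated reflexive modules
over a regular ring of dimension at most $2$ are projective.

We turn to (iv). By Lemma~\ref{l:descent} and base change, we may replace
$k$ by a finite extension. We may also replace $G$ by a closed subgroup $B$
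with $G/B$ proper, and $X$ by $X\times_{BG}BB$. Indeed, $G/B$ has a
$G$-linearized ample bundle by Chevalley's theorem, so $BB\to BG$ is flat,
projective and surjective. After extending $k$, we can take for $B$ a split
Borel subgroup of the smooth group $G_{\mathrm{red}}^0$. So we may assume
that $G$ is smooth, connected and split solvable. Then every nonzero
finite-dimensional representation of $G$ contains an eigenvector.

We argue by induction on $d$, for all $W$ at once. If $d=0$, we first
extend $k$ so that the points of $\Supp F$ are rational. Regard $F$ as an
equivariant sheaf on $W$, and suppose $F\neq0$. As $G$ is smooth and
connected, the finitely many associated subvarieties of $F$ are $G$-stable.
Let $W'$ be a minimal one. The subsheaf of $F$ annihilated by the ideal of
$W'$ is a nonzero torsion-free equivariant $\OO_{W'}$-module. After twisting
by a power of a linearized ample bundle it has nonzero sections, and so an
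eigenvector among them. This gives an equivariant embedding
$\OO_{W'}\otimes M\to F$, with $M$ a linearized line bundle on $W$. Since
$F$ is noetherian, it has a finite filtration with quotients of this form.

By Proposition~\ref{p:rules}(i) and (ii), we are reduced to the case where
$W$ is integral of dimension $d$ and $F=\OO_W$. If $d=0$, then $W=\Spec k$,
and corestriction is the identity. Let $d>0$. By multiplicativity we may
assume that $L_d$ is very ample on $W$. Choose an eigenvector
$a\in H^0(W,L_d)$. Twisting $L_d$ by a character of $G$ makes $a$ invariant,
and does not change $\beta$, by Proposition~\ref{p:rules}(iv). The section
$a$ is a nonzerodivisor on $W$, and stays so over every extension field.
Proposition~\ref{p:rules}(iii) gives
\[
  \beta=\Cores_{(L_1,\dots,L_{d-1}),\,\OO_W/a\OO_W}(\alpha),
\]
which lies in $\Br(X)$ by induction.
\end{proof}

\section{Corestriction and restriction}

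By a \defemph{Chern polynomial of degree $d$} on $Y$ we mean a formal
polynomial with integer coefficients in symbols $c_i(E)$, homogeneous of
degree $d$, where the $E$ are vector bundles on $Y$ of constant positive
rank. We pass from line bundles to Chern polynomials by means of Segre
classes, as Elkik~\cite{Elk} does for intersection bundles.

\begin{thm}\label{t:main}
Let $f\colon Y\to X$ be a flat projective morphism of quasi-compact
algebraic stacks, with fibres of dimension at most $d$. Let $c$ be a Chern
polynomial of degree $d$ on $Y$, and let $e(x)$ be the degree of $c$ on the
$d$-dimensional cycle of the fibre $Y_x$. Then $e$ is locally constant, and
there is a homomorphism $\Cores_c\colon\Br'(Y)\to\Br'(X)$, compatible with
base change, such that
\[
  \Cores_c(\Res\beta)=\beta^{\,e}\qquad\text{for all }\beta\in\Br'(X).
\]
It maps $\Br(Y)$ into $\Br(X)$ in the four cases of
Proposition~\ref{p:azumaya}, read with $F=\OO_Y$ and with the bundles
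occurring in $c$ in place of the $L_i$.
\end{thm}
\begin{proof}
We first show that, for every $d$-sheaf $F$ and all $L$,
\begin{equation}\label{e:line}
  \Cores_{L,F}(f^*\beta)=\beta^{(L\cdot F)}.
\end{equation}
Both sides are multiplicative in each $L_i$, so we may assume that the $L_i$
are mobile. Over the large open substack of Lemma~\ref{l:mobile}(ii), the
equation holds by~\eqref{e:univ} and Lemma~\ref{l:norm}(ii). Hence it holds
on $X$, by Proposition~\ref{p:purity}(i).

The total Chern class is the inverse of the total Segre
class~\cite[\S\S3.1--3.2]{Ful}. So $c$ expands as an integral combination of
monomials
\[
  \mu=s_{m_1}(E_1)\cdots s_{m_r}(E_r),\qquad m_1+\dots+m_r=d,
\]
in Segre classes, say $c=\sum n_\mu\mu$. For such a monomial, let
\[
  q\colon Y'=\PP(E_1)\times_Y\dots\times_Y\PP(E_r)\to Y
\]
be the projection. Then $Y'$ is flat and projective over $X$, with fibres of
dimension at most $d'=d+\sum_j(\rk E_j-1)$. Let $L$ be the $d'$-tuple in
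which the bundle $\OO_{\PP(E_j)}(1)$ occurs $m_j+\rk E_j-1$ times. By the
definition of Segre classes, $(L\cdot\OO_{Y'})$ is the degree of $\mu$ on
the $d$-dimensional cycle of $Y_x$. Put
\[
  \Cores_\mu(\alpha)=\Cores_{L,\OO_{Y'}}(q^*\alpha),\qquad
  \Cores_c(\alpha)=\prod_\mu\Cores_\mu(\alpha)^{n_\mu}.
\]
The formula follows from~\eqref{e:line}, applied to $Y'\to X$, and
compatibility with base change from Proposition~\ref{p:rules}(i). Each of
the four hypotheses of Proposition~\ref{p:azumaya} passes from $Y$ to $Y'$.
(In case (ii) we have $r=0$ and $Y'=Y$.) This gives the last assertion.
\end{proof}

With $Y=[\Spec R/H]$, $X=[\Spec R/G]$ and $c=1$, the theorem
is~\eqref{e:ladisch}. If $f$ is smooth of relative dimension $d$, we can
take for $c$ the top Chern class of the relative tangent bundle (or $c=1$ if
$d=0$). Then $e$ is the $\ell$-adic Euler characteristic of the geometric
fibres.

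\begin{cor}\label{c:finite}
Let a finite group $G$ act on a commutative ring $R$, and let $W$ be a flat
projective $G$-scheme over $R$ with fibres of dimension at most $d$. Each
Chern polynomial $c$ of degree $d$ in equivariant vector bundles gives a
homomorphism
\[
  \Cores_c\colon\Br(G,W)\to\BrCliff(G,R)
  \quad\text{with}\quad \Cores_c(\Res[A])=[A]^{\int_Wc}.
\]
\end{cor}
\begin{proof}
This is case (i) of the theorem, for $Y=[W/G]$.
\end{proof}

\begin{cor}\label{c:groups}
Let $G$ be an affine group scheme of finite type over a field $k$, acting on
a commutative $k$-algebra $R$. Let $H$ be a closed subgroup scheme with
$G/H$ proper. Each Chern polynomial $c$ of degree $\dim G/H$ in homogeneous
vector bundles on $G/H$ gives a homomorphism
\[
  \Cores_c\colon\BrCliff(H,R)\to\BrCliff(G,R),
\]
natural in $R$, with $\Cores_c(\Res[A])=[A]^{\int_{G/H}c}$. In particular,
the exponent can be taken to be $\chi(G/H)$ if $G/H$ is smooth, and
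$\dim_k\OO(G/H)$ if $G/H$ is finite.
\end{cor}
\begin{proof}
By Chevalley's theorem, $W=G/H$ is a projective $G$-scheme. The morphism
$[\Spec R/H]\to[\Spec R/G]$ is a base change of $BH=[W/G]\to BG$, so case
(iv) of the theorem applies.
\end{proof}

The next corollary extends the embedding of $\BrCliff(G,R)_p$ into the
Brauer-Clifford group of a Sylow $p$-subgroup obtained in~\cite{Lad}.

\begin{cor}\label{c:sylow}
In the situation of Theorem~\ref{t:main}, let $p$ be a prime which divides
no value of $e$. Then restriction embeds the $p$-primary part $\Br'(X)_p$ as
a direct factor of $\Br'(Y)_p$. In the four cases named there, the same
holds for $\Br$.
\end{cor}
\begin{proof}
The composite $\Cores_c\circ\Res$ is an automorphism of the $p$-primary
part.
\end{proof}

\begin{remark}\label{r:nocycle}
Norms along finite equivariant covers of the base do not suffice for these
results. Let $G$ be a finite $p$-group, $V\neq0$ a complex representation
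without one-dimensional constituents, and $W\subseteq\PP(V)$ a $G$-stable
closed subvariety of degree prime to $p$. There is no fixed point on $W$, so
every finite $G$-scheme over $\mathbb C$ with an equivariant map to $W$ has
degree divisible by $p$. Still, Corollary~\ref{c:sylow} with
$c=c_1(\OO(1))^{\dim W}$ shows that the Schur multiplier
$\BrCliff(G,\mathbb C)$ is a direct factor of $\Br(G,W)$.
\end{remark}

\begin{remark}
The exponent $\chi(G/H)$ cannot be lowered in general. Let
$G=\mathrm{PGL}_n$, and let $H$ be the stabilizer of a point of $\PP^{n-1}$,
so that $\chi(G/H)=n$. The class of the matrix algebra $M_n(k)$ in
$\BrCliff(G,k)$ has order $n$, and its restriction to $H$ is trivial.

Nor can properness be dropped. Let $k$ be algebraically closed of
characteristic $p$, and let $G=\ZZ/p$ act trivially on
$R=k[\varepsilon]/(\varepsilon^2)$ and by translations on $W=\Aff^1_R$. The
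fibre has Euler characteristic $1$. The action on $W$ is free with quotient
$\Aff^1_R$, so $\Br(G,W)=\Br(\Aff^1_k)$ is trivial. But
$\BrCliff(G,R)=H^2(G,R^*)$ is isomorphic to the additive group of~$k$.
\end{remark}

\end{document}
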